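\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\Po}{\mathrm{Po}}
\newcommand{\HAM}{\mathtt{HAM}}
\newcommand{\PM}{\mathtt{PM}}

\title[Hamiltonian Cycles in the Semi-Random Graph Process]{Building a Hamiltonian Cycle in the Semi-Random Graph Process Takes Between $1.34n$ and $1.59n$ Rounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In each round of the semi-random graph process, a uniformly random vertex of $[n]$ is revealed and a player joins it to a vertex of her choice. We show that she can build a Hamiltonian cycle asymptotically almost surely in fewer than $1.59n$ rounds, and that she cannot do so in $1.34n$ rounds. The best previous constants were $1.81696$ and $1.26575$.

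Both bounds come from one potential function: the expected size of a largest $2$-matching once random pendant edges are attached to the current graph. The method also improves the lower bounds for triangle factors and perfect matchings.
\end{abstract}

\maketitle

\section{Introduction and Main Results}

The \emph{semi-random graph process}, proposed by Michaeli and first studied in~\cite{BHKPSS}, is a one-player game that starts from the empty graph $G_0$ on $[n]$. In round $i$, a vertex $u_i$ is drawn uniformly at random (u.a.r.), independently of the past. The player picks $v_i\ne u_i$ and adds the edge $u_iv_i$, which gives the multigraph $G_i$. She wants $G_i$ to have a prescribed property as early as possible. A Hamiltonian cycle can be built in a linear number of rounds, and the best constant has been the subject of a series of papers~\cite{BHKPSS,GKMP,GMP,FS,FGMPS}. We reduce the gap between the known bounds from $0.551$ to less than $0.25$. The exact constant remains open.

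\subsection{Definitions}

A \emph{strategy} gives the distribution of $v_i$ as a function of $u_i$ and the earlier rounds. For an increasing property $\mathcal P$, let $m_{\mathcal P}(q,n)$ be the least $i$ for which some strategy achieves $\Prob[G_i\in\mathcal P]\ge q$, and put
\[
C_{\mathcal P}=\lim_{q\to1^-}\limsup_{n\to\infty}\frac{m_{\mathcal P}(q,n)}{n}.
\]
We write $\HAM$ for Hamiltonicity and $\PM$ for having a perfect matching. An event holds \emph{a.a.s.}\ if its probability tends to $1$ as $n\to\infty$. As in~\cite{FGMPS}, we say that $u_i$ receives a \emph{square} and $v_i$ a \emph{circle}. Graphs may have parallel edges. A \emph{$2$-matching} is a set of edges that meets each vertex at most twice.

\subsection{Main Results: Upper Bound}

The bound $C_{\HAM}\le3$ of~\cite{BHKPSS} was lowered to $2.61135$ in~\cite{GKMP} (subject to a numerically supported condition), to $2.01678$ in~\cite{GMP}, and to $1.84887$ in~\cite{FS}. The current record, $1.81696$, is due to Frieze, Gao, MacRury, Pra\l at and Sorkin~\cite{FGMPS}; see~\cite{PS} for a recent account. The last three strategies grow a path and forget the edges that they cannot use in short augmentations. Our strategy keeps every edge and allows augmentations of any length.

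For $x\ge0$, define
\begin{equation}\label{eq:omega}
p=1-e^{-x},\qquad \varphi=\frac{p^2}{1+p},\qquad
\omega(x)=\frac{2}{(1-\varphi)\bigl(1+\sqrt{p(2-p)}\bigr)}.
\end{equation}

\begin{theorem}\label{thm:upper}
$C_{\HAM}\le\alpha<1.59$, where $\alpha=\ln2+\ln(1+\ln2)+0.04635+\int_0^{0.224}\omega(x)\,dx$.
\end{theorem}

The numerical input consists of a few integrals of elementary functions, listed in Appendix~\ref{app}.

\subsection{Main Results: Lower Bound}

Minimum degree $2$ already takes $(\ln2+\ln(1+\ln2))n\approx1.21973n$ rounds~\cite{BHKPSS}. By counting certain small obstructions, this was raised to $C_{\HAM}\ge1.26575$ in~\cite{GMP,FGMPS}. Our argument needs no list of obstructions.

\begin{theorem}\label{thm:lower}
Let $x_1=2\ln1.1$ and $c=1.1-x_1$, let $x_2$ be the positive root of $e^x=x+c+1$, and let
\[
\beta=\frac15+\int_{x_1}^{x_2}\frac{e^x}{x+c}\,dx>1.34 .
\]
For each $t<\beta$ there is $\zeta>0$ such that, for large $n$ and every strategy, a largest $2$-matching of $G_{\lfloor tn\rfloor}$ has expected size at most $(1-\zeta)n$. In particular, $C_{\HAM}\ge\beta$.
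\end{theorem}

The bound applies to every $2$-regular spanning subgraph. Parczyk and Schinzel~\cite{PS} asked for an improvement of the lower bound $1.26575$ for triangle factors, and Theorem~\ref{thm:lower} gives one. The proof also improves the bound $C_{\PM}\ge0.93261$ of~\cite{GMPpm}.

\begin{corollary}\label{cor:pm}
The constant for triangle factors is at least $\beta$, and $C_{\PM}\ge1$.
\end{corollary}

\subsection{Further Related Works}

MacRury and Surya~\cite{MS} proved that $\HAM$ and $\PM$ have sharp thresholds in this process. A variant in which the player chooses from a random list is studied in~\cite{AK}.

Several of our ingredients are borrowed. Our first two stages are the minimum-degree strategy of~\cite{BHKPSS}. The route to a Hamiltonian cycle through a $2$-matching with few components was taken by Bohman and Frieze~\cite{BF}, and for the semi-random process in~\cite{GKMP}. The last step of our clean-up is quoted from~\cite{FGMPS}. The exchange arguments for pendant edges go back to Karp and Sipser~\cite{KS}, and the duality in Section~\ref{sec:free} is classical matching theory~\cite{Sch}. Judging a position by a randomly simulated future resembles the \emph{random playout} method of online learning~\cite{RSS}.

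\section{Proof of Theorem~\ref{thm:upper}}

\subsection{Algorithmic Preliminaries}\label{sec:prelim}

Let $G$ be a graph on $[n]$ and let $J=(J_v)_{v\in[n]}$ be a vector of non-negative integers. Form $G+J$ by joining each $v$ to $J_v$ new vertices of degree one. We call the new edges \emph{virtual}. Let $\nu(G,J)$ be the size of a largest $2$-matching of $G+J$. Write $J\sim\Po(x)$ if the $J_v$ are independent Poisson variables of mean $x$. Our potential is
\[
V(G,x)=\frac1n\,\E\,\nu(G,J),\qquad J\sim\Po(x).
\]
For the empty graph it equals $h(x):=\E\min\{J_v,2\}=2-(2+x)e^{-x}$. We use three standard facts.

\begin{itemize}
\item[(F1)] Adding an edge raises $\nu$ by $0$ or $1$. Hence $V(G,\cdot)$ is non-decreasing and $1$-Lipschitz. By the bounded differences inequality, a.a.s.\ $\nu(G,J)=nV(G,x)+o(n)$.
\item[(F2)] A $2$-matching that is not maximum can be \emph{augmented}: there is a $2$-matching with one more edge in which no vertex has smaller degree.
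\item[(F3)] The \emph{double cover} of a graph has a left copy $v'$ and a right copy $v''$ of each vertex, and edges $u'v''$ and $v'u''$ for each edge $uv$. Let $\nu^*(G,J)$ be half the size of a largest $2$-matching in the double cover of $G+J$. If $G$ has at most $k$ vertex-disjoint cycles, then $\nu\le\nu^*\le\nu+k/2$.
\end{itemize}
For the upper bound in (F3), view a $2$-matching of the cover as a weighting of the edges by $0,\frac12,1$. Along a trail of half-edges that joins two vertices of odd half-degree, round alternately up and down; this loses nothing. When no such trail is left, the half-edges form Eulerian components. Rounding alternately down and up along an Euler tour loses at most $\frac12$ per component.

Fix small constants $0<\delta\ll\eta$. Constants in $O(\cdot)$ may depend on $\eta$, but not on $\delta$ or $n$. A quantity is \emph{negligible} if it tends to $0$ when $n\to\infty$, then $\delta\to0$, and then $\eta\to0$. \emph{Time} $t$ means round $tn$, and we ignore rounding.

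A \emph{pool} is a multiset $K$ of at least $\eta n$ vertices with multiplicities at most $2$. A \emph{batch} with pool $K$ consists of $\delta n$ rounds in which the circles are drawn from $K$ u.a.r., with replacement and independently of the squares. A round whose circle coincides with its square is passed. There are $O(1)$ such rounds in expectation, and we ignore them.

In a batch, each round creates a given edge with conditional probability $O(n^{-2})$. So after $O(n)$ such rounds, the expected number of cycles of each fixed length is bounded. It follows that a.a.s.\ \emph{the graph has only $o(n)$ vertex-disjoint cycles}, and we assume this throughout.

Two definitions express that a circle is well placed.
\begin{itemize}
\item A multiset $W$ of vertices is \emph{free} in $G+J$ if some maximum $2$-matching $F$ satisfies $\deg_F(v)+W_v\le2$ for all $v$, where $W_v$ is the multiplicity of $v$.
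\item A vertex is \emph{light} if its degree in $G+J$ is at most $2$. A vertex $v\in[n]$ is \emph{loose} if it has degree at most $1$ in $G+J$, or if the following holds: $v$ has exactly one edge $vw$ in $G$, $J_v=1$, and $w$ has two further edges $wz_1,wz_2$ in $G+J$ with $z_1,z_2$ light.
\end{itemize}

\begin{lemma}[Conversion]\label{lem:conv}
Let $K$ be a pool, $a\in[1/3,1]$ and $J\sim\Po(x)$. Suppose that, with probability $1-o(1)$, there is $K_J\subseteq K$ with $|K_J|\ge a|K|$ that is free in $G+J$ or is a set of loose vertices of $G+J$. If $G'$ is obtained from $G$ by one batch with pool $K$, then a.a.s.
\[
V(G',x)\ge V(G,x+a\delta)-O(\delta^2).
\]
\end{lemma}

\begin{proof}
Take $J$ independent of the batch and put $m=\delta n$. Condition on $J$ and on the set $I$ of rounds whose circle is drawn from $K_J$. Let $X_v$ count the squares on $v$ in these rounds. The circles of $I$ are uniform on $K_J$, the squares are uniform on $[n]$, and all are independent. We first discard $O(\delta^2n)$ rounds of $I$, in expectation, so that the remaining circles form a free multiset in $G+J+X$.

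Suppose that $K_J$ is free, as witnessed by $F$. At most $m$ augmentations turn $F$ into a maximum $2$-matching of $G+J+X$. They raise the degree sum by at most $2m$, so $K_J$ is still free after at most $2m$ elements are removed. Discard the rounds that draw a removed element, or an element also drawn in another round. Their expected number is at most $3m^2/|K_J|$.

Suppose instead that $K_J$ consists of loose vertices, and fix witnesses $z_1,z_2$ for each vertex that needs them. Discard a round if its circle $v$, or a witness of $v$, receives a square in $I$ or a circle in another round of $I$. The expected number discarded is at most $3m^2/n+3m^2/|K_J|$. Let $F$ be a maximum $2$-matching of $G+J+X$. If a remaining circle $v$ has $\deg_F(v)=2$, then $vw\in F$, so one of the edges $wz_j$ is not in $F$. Since $z_j$ is still light, we may exchange $vw$ for $wz_j$. This raises the degree of no remaining circle, so all these exchanges can be made in turn.

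In either case, take a $2$-matching that witnesses freeness. Replace each of its virtual edges that comes from a retained round by the real edge of that round, and delete those that come from discarded rounds. The result is a $2$-matching of $G'+J$. Moreover, a.a.s.\ $|I|\ge a\delta n-o(n)$, so $X$ can be coupled with a $\Po(a\delta)$ vector, independent of $J$, that exceeds it by $o(n)$ in total. Therefore $\E V(G',x)\ge V(G,x+a\delta)-O(\delta^2)$. The rounds are independent and each affects $V(G',x)$ by at most $1/n$, so $V(G',x)$ is concentrated.
\end{proof}

\subsection{Proof Overview}

Think of a number $x$ with $V(G,x)\ge1$ as a debt: it is an amount of virtual edges that would suffice. Initially $x=1.1462$ will do, since $h(1.1462)>1$. Lemma~\ref{lem:conv} repays the debt at a rate equal to the proportion of well-placed circles. When the debt is gone, $G$ has a $2$-matching with almost $n$ edges.

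Stages 1 and 2 send circles to vertices of degree $0$ and $1$, and reduce the debt to $0.224$. Stage 3 sends circles to the vertices left unsaturated by a maximum $2$-matching. The key fact about this stage, Lemma~\ref{lem:free}, holds for \emph{every} graph with few disjoint cycles, so we never need to know the distribution of the graph. A clean-up then produces the Hamiltonian cycle. Lemmas~\ref{lem:loose} and~\ref{lem:free} are proved after the theorem has been deduced from them.

\subsection{A Minimum-Degree Algorithm}

In \emph{Stage 1}, play batches whose pool is the current set of isolated vertices, for as long as this set has at least $\eta n$ elements. In \emph{Stage 2}, do the same with the vertices of degree one. Put
\[
L=\ln2,\qquad \tau_2=\ln(1+L),\qquad t_2=L+\tau_2 .
\]
Up to negligible errors, the proportions $n_0,n_1$ of vertices of degree $0,1$ satisfy $n_0'=-1-n_0$ and $n_1'=1+n_0-n_1$ in Stage 1, and $n_1'=-1-n_1$ in Stage 2 (see~\cite{BHKPSS,Wor}). Thus $n_0=2e^{-t}-1$ and $n_1=2te^{-t}$ in Stage 1, which ends at time $L$. In Stage 2, $n_1=(1+L)e^{L-t}-1$, so this stage ends at time $t_2$.

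An isolated vertex is loose with probability $a_1(x):=(1+x)e^{-x}$, independently of the other isolated vertices. For Stage 2 we use $a_2(x):=(1+0.2x+0.16x^2)e^{-x}$.

\begin{lemma}\label{lem:loose}
Consider a batch of Stage 2 that starts at time $L+\tau$ from the graph $G$, with $\tau$ in a fixed closed subinterval of $(0,\tau_2)$. Suppose that
\begin{equation}\label{eq:range}
0.82(\tau_2-\tau)\le x\le\min\{0.62,\;0.76-\tau\},
\end{equation}
and let $J\sim\Po(x)$. Then a.a.s.\ the proportion of the pool that is loose in $G+J$ is at least $a_2(x)$, up to an error that is negligible uniformly in $\tau$ and $x$.
\end{lemma}

\begin{lemma}\label{lem:stage2}
At the end of Stage 2, a.a.s.\ $V(G,0.224)\ge1$ and $V(G,0)\ge0.9073$, up to negligible errors.
\end{lemma}

\begin{proof}
Let $x(t)$ solve $x'=-a_1(x)$ on $[0,L]$ and $x'=-a_2(x)$ on $[L,t_2]$, with $x(t_2)\in\{0.224,0\}$. The first four integrals in Appendix~\ref{app} give the following.
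\begin{itemize}
\item If $x(t_2)=0.224$, then $0.609\le x(L)\le0.61$ and $x(0)\ge1.1462$.
\item If $x(t_2)=0$, then $x(L)\ge0.442$ and $x(0)\ge1.015$.
\end{itemize}
Both solutions satisfy \eqref{eq:range} strictly for $0<\tau<\tau_2$. Indeed, $a_2$ is decreasing and at most $1$. So $\tau+x(L+\tau)$ increases to at most $\tau_2+0.224<0.76$. Also, $x$ is concave on $[L,t_2]$, so $x(L+\tau)\ge0.442(\tau_2-\tau)/\tau_2>0.83(\tau_2-\tau)$.

Consider a batch from time $t$ to $t+\delta$, and apply Lemma~\ref{lem:conv} at $x(t+\delta)$. Together with Lemma~\ref{lem:loose} and (F1), it shows that $V(G_{tn},x(t))$ drops by at most a negligible multiple of $\delta$. For the batches within time $\xi$ of $L$ or $t_2$ we use only (F1). These lose $O(\xi)$ in total, with an absolute constant, and $\xi$ is arbitrary. So the final value is at least $h(x(0))$, up to a negligible error. Finally, $h(1.1462)>1$ and $h(1.015)>0.9073$.
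\end{proof}

\subsection{A Maximum $2$-Matching Algorithm}

In each batch of \emph{Stage 3}, choose a maximum $2$-matching $F$ of the current graph $G$, and use the pool $K$ with multiplicities $K_v=2-\deg_F(v)$. Put
\[
\eps=1-V(G,0),\qquad s=\frac{V(G,\delta)-V(G,0)}{\delta}\in[0,1].
\]
Then $|F|=(1-\eps)n$ and $|K|=2\eps n$. With $p$ and $\varphi$ as in \eqref{eq:omega}, define
\[
a(s,x)=(1-\varphi)\,\frac{2p+(1-p)s}{2p+(2-p)s}.
\]
For $0<x\le1/4$ we have $a(s,x)>0.4$.

\begin{lemma}\label{lem:free}
Suppose that $G$ has $o(n)$ vertex-disjoint cycles, $\eps\ge\eta$, $\eta/2\le x\le1/4$ and $V(G,x)\le1$. Let $J\sim\Po(x)$. With probability $1-o(1)$, some $K_J\subseteq K$ with $|K_J|\ge(a(s,x)-O(\sqrt\delta))|K|$ is free in $G+J$.
\end{lemma}

If $s$ is small, this lemma makes the debt fall quickly. If $s$ is large, then $\eps$ falls quickly instead. The function $\omega$ balances the two effects:
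\begin{equation}\label{eq:balance}
a(s,x)\,\omega(x)+s/2\ge1 .
\end{equation}
To check this, put $r=\sqrt{p(2-p)}$ and clear denominators. The inequality becomes
\[
2p(1-r)-2r(1-p)s+\tfrac12(1+r)(2-p)s^2\ge0 .
\]
The discriminant of this quadratic is zero, because $1-r^2=(1-p)^2$.

\begin{lemma}\label{lem:stage3}
Up to negligible errors, a.a.s.\ Stage 3 reaches $V(G,0)=1$ by time $\alpha$.
\end{lemma}

\begin{proof}
We maintain a number $x$, initially $0.224$. Before each batch, if $V(G,x)>1$, decrease $x$ until $V(G,x)=1$. Stop if $x<\eta$ or $\eps<\eta$. Otherwise play the batch, obtaining $G'$, and replace $x$ by $x-a\delta$. Here $a=a(s,x)-C\sqrt\delta$, and $C=C(\eta)$ is large.

The function $a(s,\cdot)$ is Lipschitz on $[\eta/2,1/4]$, uniformly in $s$. So Lemmas~\ref{lem:free} and~\ref{lem:conv}, applied at $x-a\delta$, give a.a.s.
\[
V(G',x-a\delta)\ge V(G,x)-O(\delta^2).
\]
Since $K$ is free in $G$ itself, Lemma~\ref{lem:conv} at $0$ also gives $V(G',0)\ge V(G,\delta)-O(\delta^2)$. That is, $\eps$ falls by at least $s\delta-O(\delta^2)$. By \eqref{eq:balance}, the non-negative quantity
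\[
\frac\eps2+\int_0^x\omega(z)\,dz
\]
therefore falls by at least $\delta(1-O(\sqrt\delta))$ in each batch. By Lemma~\ref{lem:stage2}, it starts at no more than $0.0927/2+\int_0^{0.224}\omega=\alpha-t_2$, up to a negligible error. This bounds the duration of the stage.

Over these $O(1/\delta)$ batches, the inequality $V(G,x)\ge1$ of Lemma~\ref{lem:stage2} deteriorates by only $O(\delta)$. So when we stop, either $\eps<\eta$, or $x<\eta$ and (F1) shows that $\eps$ is negligible.
\end{proof}

\subsection{A Clean-up Algorithm}

We quote the following result.

\begin{lemma}[{\cite[Lemma 2.5]{FGMPS}}]\label{lem:quoted}
Let $0<\xi<1/1000$. Given a path on $(1-\xi)n$ vertices, the player can a.a.s.\ build a Hamiltonian cycle in $O(\sqrt\xi\,n+n^{3/4}\log^2n)$ further rounds, where the implied constant is absolute.
\end{lemma}

\begin{lemma}\label{lem:clean}
If $[n]$ is covered by at most $\xi n$ vertex-disjoint paths, then the player can a.a.s.\ build a Hamiltonian cycle in $f(\xi)n$ further rounds, where $f(\xi)\to0$ as $\xi\to0$.
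\end{lemma}

\begin{proof}
Let $k=\lceil\xi^{-1/8}\rceil$. Cut the paths into directed pieces of $k^4$ vertices, leaving at most $\xi k^4n$ vertices over. Start a path $P$ with one piece, and play $n/k$ rounds as follows. When a square lands among the first $k^2$ vertices of an unused piece, join it to the last vertex of $P$, and append the part of the piece from the square onwards.

Each piece stays unused with probability at most $e^{-k}$. So a.a.s.\ $P$ misses at most $(\xi k^4+k^{-2}+2e^{-k})n$ vertices. Now apply Lemma~\ref{lem:quoted}.
\end{proof}

\subsection{Proving Theorem~\ref{thm:upper} assuming Lemmas~\ref{lem:loose} and~\ref{lem:free}}

Run Stages 1--3. By Lemma~\ref{lem:stage3}, at a time that exceeds $\alpha$ only negligibly there is a.a.s.\ a $2$-matching with $(1-\eps)n$ edges, where $\eps$ is negligible. Delete one edge from each of its $o(n)$ cycles. This covers $[n]$ by $\eps n+o(n)$ vertex-disjoint paths, and Lemma~\ref{lem:clean} finishes in negligible time. Hence $C_{\HAM}\le\alpha$. By Appendix~\ref{app},
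\[
\alpha<1.21974+0.04635+0.3230<1.59. \qquad\qed
\]

\subsection{Proving Lemma~\ref{lem:free}}\label{sec:free}

For $y\in\{0,\frac12,1\}^{[n]}$ and an edge $e=uv$ of $G$, let $w_e=\max\{0,1-y_u-y_v\}$, and put $\Phi(y)=2\sum_vy_v+\sum_ew_e$. Since $1\le y_u+y_v+w_e$, every $2$-matching $F'$ of $G$ satisfies
\begin{equation}\label{eq:dual}
|F'|\le\Phi(y)-\sum_vy_v\bigl(2-\deg_{F'}(v)\bigr)-\sum_{e\notin F'}w_e .
\end{equation}
Let $S=\{v:y_v=0\}$ and $T=\{v:y_v=1\}$.

\medskip\noindent\emph{Step 1: a nearly optimal $y$ with small $S$.} We find $y$ such that
\begin{equation}\label{eq:y}
\gamma:=\Phi(y)-|F|\le3\sqrt\delta\,n,\qquad |S|\le(s+2\sqrt\delta)n,
\end{equation}
and each vertex of $S$ has at most one edge to $[n]\setminus T$.

For a vector $Z$, let $S(Z)$ be the set of $v\in[n]$ at which one more virtual edge raises $\nu^*(G,Z)$ by $1$. For $Z\sim\Po(z)$, the derivative of $\E\nu^*(G,Z)$ in $z$ is at least $\E|S(Z)|$. By (F3) and the mean value theorem, some $z\in[0,\delta]$ has $\E|S(Z)|\le(s+o(1))n$. Considering the expectation of $|S(Z)|+\delta^{-1/2}\sum_vZ_v$, we can fix $Z$ with
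\[
|S(Z)|\le(s+2\sqrt\delta)n,\qquad \sum_vZ_v\le2\sqrt\delta\,n .
\]

Let $H=G+Z$, and let $\hat F$ be a maximum $2$-matching of its double cover. Direct the edges of $\hat F$ from right to left, and all other edges from left to right. Let $A$ (respectively $B$) be the set of vertices of $H$ whose left (respectively right) copy can be reached from an unsaturated left vertex. Left copies of vertices outside $A$ are saturated. Right copies of vertices in $B$ are saturated too, since $\hat F$ is maximum, and their $\hat F$-edges go to $A$. Every edge $u'v''$ with $u\in A$ and $v\notin B$ lies in $\hat F$. Hence
\[
|\hat F|=2|V(H)\setminus A|+2|B|+|\{u'v'':u\in A,\ v\notin B\}| .
\]
Put $y_v=\frac12(\mathbf 1_{v\notin A}+\mathbf 1_{v\in B})$ for $v\in[n]$. Then $w_e$ is at most half the number of copies of $e$ counted in the last term. So $\Phi(y)\le\nu^*(G,Z)\le|F|+2\sqrt\delta\,n+o(n)$.

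If $y_v=0$, then $v\in A$, and switching along a directed path leaves $v'$ unsaturated. By the symmetry of the cover, some maximum $2$-matching leaves $v''$ unsaturated. So there is a directed path, possibly trivial, from $v''$ to an unsaturated right vertex. By maximality, this second path avoids all reachable vertices. We may thus switch along both paths, and then add both copies of a new virtual edge at $v$. This shows that $S\subseteq S(Z)$.

Finally, while some $v\in S$ has at least two edges to $[n]\setminus T$, raise $y_v$ to $\frac12$. This does not increase $\Phi$, and it completes Step 1.

\smallskip
Let $S_1$ be the set of vertices of $S$ that have an edge to $[n]\setminus T$, and let $S_0=S\setminus S_1$. Then $\sum_ew_e=|S_1|/2$ and $2\sum_vy_v=n-|S|+|T|$. Since $\Phi(y)\ge|F|$, we get
\begin{equation}\label{eq:count}
2\sum_vy_v\ge(1-\eps)n-\frac{|S|}2,\qquad |T|\ge\frac{|S_1|}2+|S_0|-\eps n .
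\end{equation}
For the rest of the proof, $\lesssim$ and $\gtrsim$ denote inequalities that hold with probability $1-o(1)$ up to an additive $O(\sqrt\delta\,n)$.

\medskip\noindent\emph{Step 2: a maximum $2$-matching of $G+J$.} After deleting $o(n)$ edges, $F$ consists of paths of length at most $\sqrt n$. We scan each path $v_1v_2\cdots$ and select disjoint edges from it.
\begin{itemize}
\item Call $v_1$ available if $J_{v_1}\ge1$ and an independent coin with success probability $1/(1+p)$ succeeds.
\item Select $v_iv_{i+1}$ if $v_i$ is available and $J_{v_{i+1}}\ge1$.
\item Call $v_{i+1}$ available if $J_{v_{i+1}}\ge1$ and $v_iv_{i+1}$ was not selected.
\end{itemize}
By induction, each vertex is available with probability $p/(1+p)$, so each edge is selected with probability $\varphi$. Different paths are independent. Also, \eqref{eq:dual} gives $\sum_vy_v(2-\deg_F(v))\le\gamma$. By Chebyshev's inequality, the set $U$ of ends of selected edges satisfies
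\begin{equation}\label{eq:U}
\sum_{v\in U}y_v\gtrsim2\varphi\sum_vy_v,\qquad |U\cap T|\gtrsim2\varphi|T| .
\end{equation}

In $F$, replace each selected edge by a virtual edge at each of its ends. Then augment repeatedly to a maximum $2$-matching $F^*$ of $G+J$. Let $F'$ be the set of real edges of $F^*$, and let $P_v$ be the number of its virtual edges at $v$. By (F2), $P_v\ge1$ for $v\in U$, and $\deg_{F^*}\ge\deg_F$ on $[n]$. So the multiset $K_J$ with multiplicities $2-\deg_{F^*}(v)$ is a free sub-multiset of $K$.

Put $D=|K|-|K_J|$ and $\Delta=|F|-|F'|$. Counting degrees gives
\begin{equation}\label{eq:D}
D=\sum_vP_v-2\Delta=|F^*|-|F|-\Delta .
\end{equation}
Since $2-\deg_{F'}(v)\ge P_v$, inequality \eqref{eq:dual} gives
\begin{equation}\label{eq:Delta}
\Delta\ge\sum_vy_vP_v+\sum_{e\notin F'}w_e-\gamma .
\end{equation}

\medskip\noindent\emph{Step 3: two bounds on $D$.} By (F1) and the assumption $V(G,x)\le1$, we have $|F^*|-|F|\lesssim\eps n$. The second expression in \eqref{eq:D}, together with \eqref{eq:Delta}, \eqref{eq:U}, \eqref{eq:count} and \eqref{eq:y}, gives
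\begin{equation}\label{eq:first}
D\lesssim\bigl(\eps-\varphi(1-\eps-s/2)\bigr)n .
\end{equation}

For $v\in S$, let $f_v\in\{0,1\}$ be the number of edges from $v$ to $[n]\setminus T$ that are not in $F'$. Then $2\sum_{e\notin F'}w_e=\sum_{v\in S}f_v$. The first expression in \eqref{eq:D} and \eqref{eq:Delta} give
\[
D\le\sum_{v\in S}(P_v-f_v)-\sum_{v\in T}P_v+2\gamma .
\]
For $v\in S_0$ we have $P_v\le\min\{J_v,2\}$. For $v\in S_1$ we have $P_v-f_v\le\min\{J_v,1\}$, because $f_v=0$ means that $v$ has an edge in $F'$. By \eqref{eq:U} and \eqref{eq:count},
\[
D\lesssim p|S_1|+h(x)|S_0|-2\varphi|T|\le(p-\varphi)|S_1|+(h(x)-2\varphi)|S_0|+2\varphi\eps n .
\]
For $x\le1/4$ we have $h(x)-p=\Prob[J_v\ge2]\le x^2/2\le\varphi$. Since $p-\varphi=\varphi/p$, it follows that
\begin{equation}\label{eq:second}
D\lesssim\bigl(\varphi s/p+2\varphi\eps\bigr)n .
\end{equation}

Add $2s$ times \eqref{eq:first} to $p(2-s)$ times \eqref{eq:second}. The terms without $\eps$ cancel, leaving
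\[
\bigl(2s+p(2-s)\bigr)D\lesssim\bigl(s(1+\varphi)+\varphi p(2-s)\bigr)\,2\eps n .
\]
As $|K|=2\eps n$, and $p$ and $\eps$ are bounded below in terms of $\eta$, this rearranges to $1-D/|K|\ge a(s,x)-O(\sqrt\delta)$. \qed

\subsection{Proving Lemma~\ref{lem:loose}}

\emph{Step 1: the local limit.} In one batch, a vertex receives asymptotically $\Po(\delta)$ squares. If it is in the pool, it independently receives asymptotically $\Po(\delta n/|K|)$ circles. Using the pool sizes found above, the history of a random vertex therefore converges to the following one.
\begin{itemize}
\item Squares arrive as a Poisson process of rate $1$.
\item A circle arrives at time $\theta_1$ if the vertex is then isolated, and at time $\theta_2$ if it then has degree one.
\item The times $\theta_1\in[0,L]$ and $\theta_2\in[L,t_2]$ are independent of each other and of the squares, with
\[
\Prob[\theta_1>r]=2-e^r,\qquad \Prob[\theta_2>L+\tau]=\sigma(\tau):=\frac{1+L-e^\tau}{L}.
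\]
\end{itemize}
Indeed, the hazard rates of $\theta_1$ and $\theta_2$ are $1/n_0$ and $1/n_1$.

The pools depend only on degrees. So, given the numbers of squares and circles on each vertex in each batch, the squares of a batch are paired with its circles uniformly, and independently between batches. The graph is thus a multitype configuration model. The usual exploration from two random vertices (see~\cite{vdH}) shows that the frequencies of neighbourhoods of bounded radius in $G+J$ are concentrated. Up to negligible errors, they are given by a branching process: each square (circle) at time $r$ leads to an independent vertex, conditioned on receiving a circle (square) at time $r$. We compute in this process, at time $t=L+\tau$.

\medskip\noindent\emph{Step 2: light neighbours.} Let $v$ have degree one, with neighbour $w$. Let $d$ be the probability that $w$ has two further edges to light vertices. Then $v$ is loose with probability $e^{-x}(1+xd)$, so we must show that $d\ge0.2+0.16x$.

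The only edge of $v$ is a circle at time $r\in[0,L]$ with unnormalized density $e^re^{-t}\sigma(\tau)$, and a square at time $r$ with unnormalized density $(2-e^r)e^{-t}\sigma(\tau)$. After normalizing, these are $e^r/(2L)$ and $(2-e^r)/(2L)$. In the first case, the other squares of $w$ form a Poisson process on $[0,t]$. In the second, the squares of $w$ form a Poisson process on $[r,t]$.

Suppose that $z$ receives the circle of a square of $w$ at time $r$. If $r>L$, then $z$ is light exactly when it has no later square and no virtual edge. If $r\le L$, it may also have one later square or one virtual edge, provided that it gets no second circle. So $z$ is light with probability
\[
\ell(r)=\begin{cases}e^{-(t-r)-x},&r>L,\\ e^{-(t-r)-x}(1+L-r+\kappa),&r\le L,\end{cases}
\qquad\text{where }\kappa=\int_0^\tau\sigma+x\sigma(\tau).
\]
If the squares of $w$ are Poisson on $[r,t]$, then the number $N$ of light vertices reached by these squares and by the virtual edges of $w$ is Poisson, with mean $\mu(r)=x+\int_r^t\ell$. Put $Q(\mu)=1-(1+\mu)e^{-\mu}$, the probability that such a variable is at least $2$.

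We also count one event on which $N=1$. If the edge of $v$ is a circle at time $r'$, then $w$ receives a circle at time $r<r'$ with density $e^r\cdot e^{-r}=1$. In that case its other squares are Poisson on $[r,t]$. Integrating over $r'$ gives $r$ the density $(2-e^r)/(2L)$. The vertex whose square created that circle is light if it has no other square and no virtual edge. It is also light if the only such edge is one square, arriving before $\theta_1$. These two events have total probability
\[
e^{-t-x}\Bigl(1+\int_0^L(2-e^u)\,du\Bigr)=LE,\qquad\text{where }E=e^{-\tau-x}.
\]
Altogether,
\begin{equation}\label{eq:d}
d\ge\frac{Q(\mu(0))}{2L}+\int_0^L\frac{2-e^r}{2L}\Bigl(Q(\mu(r))+LE\,\mu(r)e^{-\mu(r)}\Bigr)dr .
\end{equation}

\medskip\noindent\emph{Step 3: estimates.} From $\sigma(\tau)\le1-\tau/L$ and $x\le L$ we get $\kappa\le L$. Hence, for $r\in[0,L]$,
\[
1-E\le x+e^{-x}-E=\mu(L)\le\mu(r)\le\mu(0)=x+e^{-x}-\tfrac12E(L-\kappa)<1.2 .
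\]
By \eqref{eq:range}, $E\in[0.467,0.651]$. So $\mu(r)e^{-\mu(r)}\ge(1-E)e^{E-1}$, and the last term of \eqref{eq:d} contributes at least
\[
(L-\tfrac12)E(1-E)e^{E-1}\ge0.028 .
\]
This function of $E$ is log-concave, so it suffices to check the two endpoints.

Next, $Q(\mu)\ge0.3659\mu-0.1019$ on $[0,1.2]$. On $[0,1]$, where $Q$ is convex, this follows from the tangent at $0.9$. On $[1,1.2]$, where $Q$ is concave, it follows from the endpoints. The weights of the $Q$-terms in \eqref{eq:d} have total mass one, and direct integration shows that the corresponding average of $\mu$ is
\[
\bar\mu=x+e^{-x}-E(c_0-c_1\kappa),\qquad c_0=\frac{17}{16L}-\frac98,\quad c_1=1-\frac3{8L}.
\]
Since $\sigma$ is concave, $\sigma(\tau)\ge1-\tau/\tau_2$. With \eqref{eq:range}, this gives $\kappa\ge0.82\tau_2-0.64\tau+0.32\tau^2/\tau_2$. Therefore
\[
c_0-c_1\kappa\le0.21+0.294\tau-0.278\tau^2\le0.215(1+\tau+\tau^2/2)\le0.215e^\tau,
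\]
and so $\bar\mu\ge x+0.785e^{-x}$. Finally, using $e^{-x}\ge e^{-1/3}(4/3-x)$, we obtain
\[
d\ge0.3659(x+0.785e^{-x})-0.1019+0.028\ge0.2+0.16x. \qquad\qed
\]

\section{Proof of Theorem~\ref{thm:lower}}

We keep the notation $\nu(G,J)$, but allow $J$ to have a non-Poisson law. Write $\mathbf e_u$ for the unit vector at $u$. The next lemma is a converse to Lemma~\ref{lem:conv}: a real edge is worth at most a fraction $a$ of a virtual one, wherever its circle is placed. It holds for every graph, so strategies that create short cycles or high degrees need no separate treatment.

\begin{lemma}\label{lem:edge}
Let $J$ have independent coordinates with $\Prob[J_v\le1]=a$ and $\Prob[J_v=0]=b\le a^2$. For every graph $G$ on $[n]$ and all $u\ne v$,
\[
\E\bigl[\nu(G+uv,J)-\nu(G,J)\bigr]\le a\,\E\bigl[\nu(G,J+\mathbf e_u)-\nu(G,J)\bigr].
\]
\end{lemma}

\begin{proof}
Condition on all coordinates except $J_v$, and let $H$ be $G$ together with the corresponding virtual edges. Let $m(i,k)$ be the largest size of a $2$-matching of $H$ in which $u$ has degree at most $2-i$ and $v$ has degree at most $2-k$. This function is non-increasing in both arguments.

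Put $j=\min\{J_v,2\}$. An unused virtual edge can be exchanged for another edge at the same vertex, so
\[
\nu(G,J)=j+m(0,j),\qquad \nu(G,J+\mathbf e_u)=1+j+m(1,j).
\]
Thus the extra virtual edge at $u$ increases $\nu$ exactly when $m(1,j)=m(0,j)$. Similarly, the edge $uv$ increases $\nu$
\begin{itemize}
\item for $j=0$, exactly when $m(1,1)=m(0,0)$;
\item for $j=1$, exactly when $m(1,2)=m(0,1)$;
\item never for $j=2$.
\end{itemize}
We compare the two conditional expectations in each case.

\emph{Case 1: $m(1,2)=m(0,1)$.} By monotonicity, $m(1,j)=m(0,j)$ for $j=1,2$. The same is true for $j=0$. To see this, let $F$ attain $m(1,2)$. If $F$ is maximum in $H$, we are done. Otherwise $m(0,0)=|F|+1$, and one augmentation gives a maximum $2$-matching. This is larger than $m(0,1)$, so $v$ has degree $2$ in it. The degree sum has risen by exactly $2$, all of it at $v$, so $u$ still has degree at most $1$. Hence the right side of the claimed inequality equals $a$, while the left side is at most $a$.

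\emph{Case 2: $m(1,2)<m(0,1)$ and $m(1,1)=m(0,0)$.} The left side equals $b$. By monotonicity, $m(1,j)=m(0,j)$ for $j=0,1$, so the right side is at least $a^2\ge b$.

In the remaining case the left side is zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
For $0\le x\le x_2$, let
\[
b(x)=e^{-x},\qquad a(x)=\begin{cases}e^{-x/2},&x\le x_1,\\ (x+c)e^{-x},&x\ge x_1.\end{cases}
\]
The function $a$ is continuous and decreasing, and $\beta=\int_0^{x_2}dx/a(x)$. Moreover,
\begin{equation}\label{eq:ab}
b\le a^2,\qquad -a'\ge a-b,\qquad a+b>1\ \text{ on }[0,x_2).
\end{equation}
The first inequality is an equality on $[0,x_1]$. On $[x_1,x_2]$ it says that $e^{x/2}\le x+c$, which holds at both endpoints and hence throughout. The second is an equality on $(x_1,x_2)$, and on $[0,x_1)$ it follows from $e^{-x/2}\ge1/2$. The third holds because $a+b$ is strictly decreasing and equals $1$ at $x_2$.

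Let $x(\rho)$ solve $dx/d\rho=a(x)$ with $x(0)=0$, so that $x(\beta)=x_2$. Let $J^\rho\in\{0,1,2\}^{[n]}$ have independent coordinates with $\Prob[J_v^\rho=0]=b(x(\rho))$ and $\Prob[J_v^\rho\le1]=a(x(\rho))$. Put $U_\rho(G)=\E\nu(G,J^\rho)$.

For $j=1,2$, let $g_j(u)\ge0$ be the expected increase in $\nu$ when $J_u$ changes from $j-1$ to $j$. The function $U_\rho(G)$ is affine in the law of each coordinate. So, except at the point where $x=x_1$, \eqref{eq:ab} gives
\begin{align}
\frac{\partial}{\partial\rho}U_\rho(G)&=a\sum_u\bigl(b\,g_1(u)-a'g_2(u)\bigr)
\ge a\sum_u\bigl(b\,g_1(u)+(a-b)g_2(u)\bigr)\notag\\
&=a\sum_u\E\bigl[\nu(G,J^\rho+\mathbf e_u)-\nu(G,J^\rho)\bigr].\label{eq:drift}
\end{align}

Fix any strategy and $t<t_0<\beta$. Play the rounds at the points of a Poisson process of rate $n$, so that each vertex receives squares at rate $1$. Let $G(r)$ be the graph at time $r$, and put $\Psi(r)=\E\,U_{t_0-r}(G(r))$.

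By Lemma~\ref{lem:edge}, whatever circles are chosen, new edges increase $U_\rho$ at an expected rate that is at most the right side of \eqref{eq:drift}. The decrease of $\rho=t_0-r$ lowers $U_\rho$ at least as fast. So $\Psi$ is non-increasing, and
\[
\E\,\nu(G(t_0),0)=\Psi(t_0)\le\Psi(0)=n\bigl(2-a(x(t_0))-b(x(t_0))\bigr)=:(1-2\zeta)n .
\]
Here $\zeta>0$ by \eqref{eq:ab}. A.a.s.\ at least $tn$ rounds have been played by time $t_0$, which proves the first assertion. In particular, $G_{\lfloor tn\rfloor}$ has a $2$-regular spanning subgraph with probability at most $1-\zeta$. Hence $C_{\HAM}\ge\beta$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:pm}]
The statement on triangle factors is immediate. For perfect matchings, let $\nu$ denote the matching number, and take $J_v\in\{0,1\}$ with $\Prob[J_v=0]=b$. Define $H$ as in Lemma~\ref{lem:edge}. The edge $uv$ increases $\nu$ only if $J_v=0$ and some maximum matching of $H$ misses both $u$ and $v$. In that case, a virtual edge at $u$ increases $\nu$ for both values of $J_v$. So the inequality of Lemma~\ref{lem:edge} holds with the factor $b$ in place of $a$.

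The analogue of \eqref{eq:drift} holds when $db/d\rho=-b^2$, that is, when $b=1/(1+\rho)$. Hence the expected matching number at time $t_0$ is at most $nt_0/(1+t_0)$. For $t_0<1$, this is less than $n/2$ by a constant factor.
\end{proof}

\section{Conclusion and Open Problems}

We have shown that $1.34<C_{\HAM}<1.59$. We have not determined $C_{\HAM}$, and we do not expect either bound to be tight.

Poisson virtual edges in the lower bound would give $\int_0^{x_0}e^x(1+x)^{-1}\,dx\approx1.3317$, where $h(x_0)=1$. This is the time in which Stage 1 would repay the whole debt if isolated vertices never ran out. Theorem~\ref{thm:lower} shows that this natural candidate is not the answer. The proof still credits the player with circles that are almost as good as isolated vertices, and a bound on the supply of such vertices should improve it.

In the upper bound, Lemma~\ref{lem:free} uses nothing about the graph except that it has few disjoint cycles. Exploiting the randomness of the edges outside $F$ should shorten Stage 3. Is $C_{\HAM}<3/2$?

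\appendix

\section{Numerical Values}\label{app}

We have $L=0.693147\ldots$, $\tau_2=0.526589\ldots$, $x_1\approx0.19062$ and $x_2\approx1.10260$. The integrals used in the proofs are as follows.
\[
\begin{array}{c|c|c|c}
\text{integrand}&\text{interval}&\text{approximate value}&\text{what is needed}\\ \hline
1/a_2&[0.224,\,0.609]&0.52649&\text{in }(\tau_2-0.001,\ \tau_2)\\
1/a_1&[0.609,\,1.1462]&0.69230&<L\\
1/a_2&[0,\,0.442]&0.52540&<\tau_2\\
1/a_1&[0.442,\,1.015]&0.69170&<L\\
\omega&[0,\,0.224]&0.32293&<0.3230\\
e^x/(x+c)&[x_1,\,x_2]&1.14035&>1.14
\end{array}
\]
Rows 2, 4 and 6 follow from $\int e^x(x+k)^{-1}dx=e^{-k}\operatorname{Ei}(x+k)$. Rows 1 and 3 were evaluated by Simpson's rule. For row 5, put $r=\sqrt{1-e^{-2x}}$ and write
\[
\omega=\frac{2}{1+r}+\frac{2\varphi}{(1+r)(1-\varphi)}.
\]
The first term has antiderivative $\operatorname{artanh}r-r/(1+r)$ and contributes $0.31922$. The second contributes about $0.0037$, by Simpson's rule.

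\end{document}
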